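\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Question}[Lemma]{Question}

\newcommand{\op}{\operatorname}
\newcommand{\Inv}{\op{Inv}}
\newcommand{\Irr}{\op{Irr}}
\newcommand{\tr}{\op{tr}}
\newcommand{\cO}{{\mathcal O}}

\title[The type of PIMs in every characteristic]{Real conjugacy classes and the type of principal indecomposable modules in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gow and Murray proved that, in characteristic $2$, a finite group $G$ has as many quadratic principal indecomposable modules as strongly real classes of odd order elements. We show that there is a bijection between the real $2$-regular classes and the self-dual principal indecomposable modules which preserves the set of classes of inverting involutions.

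We then answer their question about odd primes. We attach two non-negative integers to each class of odd order elements, by a group theoretic formula. For every odd prime $p$, their sums over the $p$-regular classes count the quadratic and the symplectic principal indecomposable modules in characteristic $p$. We also prove one conjecture of Gow and Murray and disprove another.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $p$ be a prime and let $(F,R,k)$ be a $p$-modular system. We assume that $R$ is complete, with maximal ideal $J$, that $k=R/J$ is algebraically closed and that $F$ contains the $|G|$-th roots of unity. An $RG$-module has quadratic or symplectic type if it carries a non-degenerate $G$-invariant quadratic or alternating form, respectively. Modules are always counted up to isomorphism.

An element of $G$ is real if it is conjugate to its inverse. A real element is strongly real if it is inverted by some $t$ with $t^2=1$, and weakly real otherwise. We write $C_G^*(g)$ for the stabilizer of $\{g,g^{-1}\}$ in $G$.

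Suppose first that $p=2$. Let $x\mapsto x^o$ be the anti-automorphism of $kG$ which inverts each element of $G$. Following \cite{GM}, an element $t$ with $t^2=1$ \emph{inverts} a principal indecomposable $RG$-module $P$ if there is a primitive idempotent $f\in kG$ with $kGf\cong P/JP$ and $tf^ot=f$. For $G$ of even order, Gow and Willems \cite{GW93} showed that $P$ has quadratic type exactly when some involution inverts it. Gow and Murray \cite[Theorem 1, Corollary 2]{GM} detected this by character values, and deduced that the quadratic $P$ and the strongly real $2$-regular classes are equal in number. Our first result decides which involutions invert $P$.

\begin{Theorem}\label{T:criterion}
Let $p=2$ and let $P$ be a self-dual principal indecomposable $RG$-module, with character $\Phi$ and associated irreducible Brauer character $\varphi$. For $t\in G$ with $t^2=1$, the following are equivalent:
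\begin{itemize}
\item[(i)] $t$ inverts $P$.
\item[(ii)] $\varphi(g)\notin J$ for some $2$-regular $g$ which is inverted by $t$.
\item[(iii)] $\Phi(g)/|C_G(g)|\in J$ for every real $2$-regular $g$ which is inverted by no conjugate of $t$.
\end{itemize}
\end{Theorem}

The implication (i)$\Rightarrow$(iii) is essentially \cite[Lemma 11]{GM}, where a proof is sketched. The numbers in (ii) and (iii) lie in an unramified extension of ${\mathbb Q}_2$, so we could write $2R$ for $J$, as in \cite{GM}.

Let $\Omega$ be the set of conjugacy classes of elements $t$ with $t^2=1$. Write $\Inv(P)$ and $\Inv(g)$ for the sets of classes in $\Omega$ containing an element which inverts $P$ or $g$, respectively.

\begin{Theorem}\label{T:bijection}
Let $p=2$. There is a bijection $g^G\mapsto P_g$, from the real $2$-regular classes of $G$ to the self-dual principal indecomposable $RG$-modules, such that the irreducible Brauer character $\varphi_g$ of $P_g$ satisfies $\varphi_g(g)\notin J$. Every such bijection satisfies
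$$\Inv(P_g)=\Inv(g)\quad\mbox{for all $g$.}$$
\end{Theorem}

So for each $T\subseteq\Omega$, the equations $\Inv(P)=T$ and $\Inv(g)=T$ have equally many solutions among these modules and classes. The count in \cite{GM} is equivalent to the single case $T=\emptyset$. We also count block by block (Corollary \ref{C:block}). Moreover we prove Conjecture 13 of \cite{GM} (Proposition \ref{P:vertex}) and disprove Conjecture 21 (Example \ref{E:U33}).

Now let $p$ be odd. Each self-dual principal indecomposable module then has exactly one of the two types. Gow and Murray \cite[\S1]{GM} left open the problem of counting the modules of each type by means of the $p$-regular classes. When $p\nmid|G|$ this is Brauer's Problem 14 \cite{Br63}, which Murray and Sambale \cite{MS} solved by counting the solutions of $g_1^2\cdots g_n^2=1$. We give an answer of a similar kind for all odd $p$.

For an abelian subgroup $A\leq G$ of odd order, let $I(A)$ be the set of elements of $G$ which invert every element of $A$. In particular $I(1)=G$. Define a matrix $S(A)$, indexed by the conjugacy classes $K,L$ of $C_G(A)$, by
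$$S(A)_{K,L}=|\{(x,z)\in K\times I(A)\mid xz^2\in L\}|.$$
It is symmetric, as the map $(x,z)\mapsto(xz^2,z^{-1})$ shows. Let $n^+(A)$ and $n^-(A)$ be its numbers of positive and negative eigenvalues, with multiplicity. Set
$$c(A)=\frac1{|A|}\prod_{q}\prod_{i=1}^{r_q}(1-q^i),$$
where $q$ runs over the primes and $r_q$ is the rank of the Sylow $q$-subgroup of $A$. Finally, for $g\in G$ of odd order put
\begin{equation}\label{E:nu}
\nu^\pm(g)=\sum_A\frac{c(A)\,n^\pm(\langle g,A\rangle)}{|C_G(g):C_G(\langle g,A\rangle)|},
\end{equation}
where $A$ runs over the abelian subgroups of odd order in $C_G(g)$. These numbers do not involve $p$.

\begin{Theorem}\label{T:odd}
\begin{itemize}
\item[(i)] The $\nu^\pm(g)$ are non-negative integers. Their sum $\nu^+(g)+\nu^-(g)$ is the number of real classes of $G$ whose elements have $2'$-part conjugate to $g$.
\item[(ii)] Let $p$ be odd. The number of principal indecomposable $RG$-modules of quadratic type (sign $+$), or of symplectic type (sign $-$), is
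$$\sum_g\nu^\pm(g)=\sum_A\frac{c(A)\,n^\pm(A)}{|G:C_G(A)|}.$$
Here $g$ runs over representatives of the $p$-regular classes of odd order elements, and $A$ runs over the abelian $p$-subgroups of $G$.
\end{itemize}
\end{Theorem}

For each class $g^G$ of odd order elements, choose $\nu^+(g)$ of the real classes counted in (i). These classes are $p$-regular exactly when $g$ is, so we obtain:

\begin{Corollary}\label{C:set}
There is a set $\mathcal S$ of real classes of $G$ such that, for every odd prime $p$, the number of quadratic principal indecomposable modules in characteristic $p$ equals the number of $p$-regular classes in $\mathcal S$. The remaining real $p$-regular classes count the symplectic ones.
\end{Corollary}

The numbers $\nu^\pm(g)$ are canonical, but $\mathcal S$ is not. One would like a single set $\mathcal S$ which also works for $p=2$. We obtain this only under an extra hypothesis, in Section \ref{S:weak}.

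\section{Involutions and forms on irreducible modules}\label{S:forms}

In Sections \ref{S:forms}--\ref{S:two} we take $p=2$. We fix a self-dual principal indecomposable module $P$, with characters $\Phi$ and $\varphi$ as in Theorem \ref{T:criterion}, and let $M$ be its irreducible quotient. As Fong observed, $M$ has a non-degenerate $G$-invariant symmetric bilinear form $b$, unique up to a scalar.

Let $t^2=1$. Then $b_t(m,m'):=b(tm,m')$ is also non-degenerate and symmetric. So $m\mapsto b_t(m,m)$ is additive, and it is semilinear for the Frobenius map. Hence there is a unique $v_t\in M$ with
$$b(tm,m)=b(v_t,m)^2\quad\mbox{for all $m\in M$.}$$
Uniqueness gives $v_{xtx^{-1}}=xv_t$ for $x\in G$.

The next lemma is due to Murray \cite[Proposition 5.8]{M16}; see also \cite[Lemma 5]{GM}. We recall the argument because we need it for a specified $t$.

\begin{Lemma}\label{L:vt}
The element $t$ inverts $P$ if and only if $v_t\ne0$.
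\end{Lemma}

\begin{proof}
Set $x^*=tx^ot$ for $x\in kG$. Then $x^*$ acts on $M$ as the $b_t$-adjoint of $x$. If $t$ inverts $P$ by means of $f$, then $f$ acts on $M$ as a self-adjoint idempotent of rank one. So $b_t$ is non-degenerate on the line $fM$, and $v_t\ne0$.

Conversely let $b_t(m,m)\ne0$. Choose a primitive idempotent $e\in kG$ which acts on $M$ as the $b_t$-orthogonal projection onto $km$. Then $ee^*$ acts in the same way. There is a polynomial $u$ with $u(0)=0$, taking the value $1$ at the non-zero eigenvalues of $ee^*$, such that $f=u(ee^*)$ is idempotent. Now $f^*=f$, $f\in ekG$ and $fM\ne0$. So $f$ is primitive and $kGf\cong P/JP$.
\end{proof}

If $v_1\ne0$ then $M$ is trivial, as $G$ fixes $v_1$, and then every $t$ inverts $P$. So for $G$ of even order, $P$ is quadratic if and only if $\Inv(P)\ne\emptyset$.

Theorem \ref{T:criterion} rests on the following identity.

\begin{Lemma}\label{L:trace}
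If $s^2=t^2=1$, then the trace of $st$ on $M$ is $b(v_s,v_t)^2$.
\end{Lemma}

\begin{proof}
Let $\{m_i\}$ and $\{m_i'\}$ be dual bases of $M$ with respect to $b$. Then
$$\tr(st)=\sum_ib(tm_i,sm_i')=\sum_{i,j}b(tm_i,m_j)\,b(sm_i',m_j').$$
Both factors are symmetric in $i$ and $j$, so the terms with $i\ne j$ cancel in pairs. What remains is
$$\sum_ib(v_t,m_i)^2\,b(v_s,m_i')^2=\Big(\sum_ib(v_t,m_i)\,b(v_s,m_i')\Big)^2=b(v_s,v_t)^2.\qedhere$$
\end{proof}

\section{Values of Brauer and principal indecomposable characters}

We use the fact that the trace of $x\in G$ on $M$ is $\varphi(x_{2'})+J$.

\begin{Lemma}\label{L:phi}
Conditions (i) and (ii) of Theorem \ref{T:criterion} are equivalent. In particular $\Inv(g)\subseteq\Inv(P)$ if $g$ is $2$-regular and $\varphi(g)\notin J$.
\end{Lemma}

\begin{proof}
Suppose that $t$ inverts $g$ and $\varphi(g)\notin J$. Then $s=gt$ satisfies $s^2=1$ and $st=g$. So $v_t\ne0$ by Lemma \ref{L:trace}, and $t$ inverts $P$.

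Conversely let $v_t\ne0$. The vectors $xv_t=v_{xtx^{-1}}$ span the irreducible module $M$. So $b(v_s,v_t)\ne0$ for some conjugate $s$ of $t$. Then $g=(st)_{2'}$ is inverted by $t$, and $\varphi(g)\notin J$ by Lemma \ref{L:trace}.
\end{proof}

\begin{Lemma}\label{L:Phi}
Let $g$ be real. Then $\Phi(g)/|C_G(g)|\in R$. If this number is not in $J$, then $\Inv(P)\subseteq\Inv(g)$.
\end{Lemma}

\begin{proof}
Let $f$ be any primitive idempotent with $kGf\cong P/JP$, and lift it to an idempotent $\hat f=\sum a_xx$ of $RG$. Then $\Phi(g)$ is the trace of $y\mapsto gy\hat f$ on $RG$. As $g$ is real, this gives
$$\Phi(g)=\sum_{y\in G}a_{y^{-1}g^{-1}y}=|C_G(g)|\sum_{x\in g^G}a_x.$$
If $t$ inverts $P$, choose $f$ with $tf^ot=f$. The map $x\mapsto tx^{-1}t$ is a permutation of $g^G$ of order at most $2$, and it preserves $a_x$ modulo $J$. If the last sum is not in $J$, this permutation has a fixed point. So $t$ inverts a conjugate of $g$.
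\end{proof}

A symmetric vertex of $M$, in the sense of \cite{M16}, is a subgroup which is minimal subject to the hypothesis on $V$ in the next result.

\begin{Proposition}\label{P:vertex}
Suppose that $(M,b)$ is an orthogonal summand of a module induced from a $kV$-module $L$ with a non-degenerate invariant symmetric form, where $V\leq G$. If $g$ is real and $2$-regular and $\varphi(g)\notin J$, then a conjugate of $V$ contains a Sylow $2$-subgroup $E$ of $C_G^*(g)$.
\end{Proposition}

\begin{proof}
Let $\iota:M\to L{\uparrow^G}$ be an isometric $kG$-embedding, with adjoint $\iota^\dagger$, and let $\pi$ be the orthogonal projection of $L{\uparrow^G}$ onto $1\otimes L$. Then $\theta=\iota^\dagger\pi\iota$ is a self-adjoint $kV$-endomorphism of $M$. Put $\theta_x=x\theta x^{-1}$ for $xV\in G/V$. Each $\theta_x$ is self-adjoint and $\sum\theta_x=1_M$. So
$$\sum_{xV\in G/V}\tr(g\theta_x)=\varphi(g)+J\ne0.$$
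Taking adjoints gives $\tr(g^{-1}\theta_x)=\tr(g\theta_x)$. Hence the summand is constant on each $E$-orbit in $G/V$. As $E$ is a $2$-group, it must fix some coset $xV$.
\end{proof}

This proves \cite[Conjecture 13]{GM}, which concerns these vertices and has the hypothesis that $\varphi(g)/2$ is not an algebraic integer. Indeed $2$ is unramified in the cyclotomic field of level $|\langle g\rangle|$. So that hypothesis gives $\varphi(g')\notin J$ for some generator $g'$ of $\langle g\rangle$, and $C_G^*(g')=C_G^*(g)$. The conjecture also asks that the vertex not centralize $g$. This requires $g\ne1$, and then it holds because $E\not\leq C_G(g)$.

\section{The type of principal indecomposable modules for $p=2$}\label{S:two}

Let $g_1,\dots,g_r$ represent the real $2$-regular classes of $G$. By Brauer's permutation lemma there are $r$ self-dual principal indecomposable modules $P_1,\dots,P_r$. Let $\Phi_i$ and $\varphi_i$ be their characters. We proceed as in \cite[\S5]{GM}. In the orthogonality relation for $\varphi_i$ and $\Phi_j$, a non-real class and its inverse make equal contributions, which lie in $R$. So
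\begin{equation}\label{E:orth}
\sum_{u=1}^r\varphi_i(g_u)\frac{\Phi_j(g_u)}{|C_G(g_u)|}\equiv\delta_{ij}\pmod J.
\end{equation}
In particular the matrices $[\varphi_i(g_u)]$ and $[\Phi_j(g_u)/|C_G(g_u)|]$ are invertible modulo $J$.

\begin{proof}[Proof of Theorem \ref{T:criterion}]
We have (i)$\Leftrightarrow$(ii) by Lemma \ref{L:phi}, and (i)$\Rightarrow$(iii) by Lemma \ref{L:Phi}. By \eqref{E:orth} there is a real $2$-regular $g$ such that neither $\varphi(g)$ nor $\Phi(g)/|C_G(g)|$ lies in $J$. If (iii) holds, then $t$ inverts a conjugate of $g$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bijection}]
Some term in the expansion of $\det[\varphi_i(g_u)]$ is a unit. This gives a permutation $\alpha$ with $\varphi_{\alpha(u)}(g_u)\notin J$ for all $u$. Let $\alpha$ be any such permutation. The second matrix similarly gives a permutation $\beta$ with $\Phi_{\beta(u)}(g_u)/|C_G(g_u)|\notin J$ for all $u$. By Lemmas \ref{L:phi} and \ref{L:Phi},
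$$\Inv(P_{\beta(u)})\subseteq\Inv(g_u)\subseteq\Inv(P_{\alpha(u)}).$$
Sum the cardinalities over $u$. Both outer sums equal $\sum_i|\Inv(P_i)|$, so all the inclusions are equalities.
\end{proof}

The count for a single block needs only ordinary characters. For the quadratic modules, take $T=\Omega$ below.

\begin{Corollary}\label{C:block}
Let $B$ be a $2$-block of $G$ and let $T\subseteq\Omega$. The number of self-dual principal indecomposable modules $P$ in $B$ with $\Inv(P)\cap T\ne\emptyset$ is the rank modulo $J$ of the matrix $[\chi(g_u)]$, where $\chi$ runs over the real characters in $\Irr(B)$ and $\Inv(g_u)\cap T\ne\emptyset$.
\end{Corollary}

\begin{proof}
Complex conjugate characters agree on the $g_u$. So modulo $J$, each real $\chi\in\Irr(B)$ agrees on the $g_u$ with an integer combination of the $\varphi_i$ in $B$. Conversely let $\varphi_i$ lie in $B$. The $B$-part of the generalized character $x\mapsto\varphi_i(x_{2'})$ is real and restricts to $\varphi_i$. So $\varphi_i$ agrees in the same sense with a combination of real $\chi\in\Irr(B)$. We may therefore replace the $\chi$ by the $\varphi_i$ in $B$.

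In the full matrix $[\varphi_i(g_u)]$, consider the rows and columns whose sets $\Inv$ meet $T$. They are equal in number, by Theorem \ref{T:bijection}. All other rows vanish modulo $J$ on these columns, by Lemma \ref{L:phi}. So the chosen rows and columns form an invertible submatrix modulo $J$, and the result follows.
\end{proof}

\section{Characters of graded groups}\label{S:graded}

For odd $p$, Willems \cite{Wi76} and Thompson \cite{Th84} showed that the type of a module can be read off from the ordinary characters which occur in it with odd multiplicity. We combine their idea of working modulo $2$ with the idempotents used in the proof of Brauer's induction theorem. This leads to the indicator of Gow \cite[2.1]{Go79}, which Murray \cite{M19} has applied to blocks with cyclic defect groups.

A \emph{graded group} is a finite group $\Gamma$ with a distinguished subgroup $C$ of index $2$. Let $\op{sgn}:\Gamma\to\{\pm1\}$ have kernel $C$. A subgroup $\Gamma_0\not\leq C$ is graded by $\Gamma_0\cap C$. All our graded groups are subgroups of $G\times{\mathbb Z}/2$, which is graded by $G$. For an abelian subgroup $A\leq C$ set
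$$\Gamma_A=\{x\in\Gamma\mid a^x=a^{\op{sgn}(x)}\mbox{ for all }a\in A\},$$
and write $\Gamma_h$ for $\Gamma_{\langle h\rangle}$. So $\Gamma_A\cap C=C_C(A)$. If $\Gamma_A\leq C$, all numerical invariants of $\Gamma_A$ defined below are taken to be $0$.

Fix $z\in\Gamma\setminus C$. For a complex class function $\alpha$ of $C$ put $\alpha^\sigma(x)=\alpha(z^{-1}x^{-1}z)$. This defines an action of $\langle\sigma\rangle\cong{\mathbb Z}/2$ which does not depend on $z$ and which permutes $\Irr(C)$. The Gow indicator of $\chi\in\Irr(C)$ is
$$\epsilon(\chi)=\frac1{|C|}\sum_{y\in\Gamma\setminus C}\chi(y^2).$$
It is $\pm1$ if $\chi^\sigma=\chi$ and $0$ otherwise. For $\Gamma=G\times{\mathbb Z}/2$ it is the Frobenius--Schur indicator. Let $n^\pm(\Gamma)$ be the number of $\chi\in\Irr(C)$ with $\epsilon(\chi)=\pm1$.

\begin{Lemma}\label{L:inertia}
If $\Gamma=G\times{\mathbb Z}/2$ and $A\leq G$ is abelian of odd order, then $n^\pm(\Gamma_A)=n^\pm(A)$.
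\end{Lemma}

\begin{proof}
Put $Z=C_G(A)$, and assume as we may that $I(A)\ne\emptyset$. The element $\sum_{y\in I(A)}y^2$ is central in ${\mathbb C}Z$. It acts as $|Z|\epsilon(\chi)/\chi(1)$ on the module affording $\chi\in\Irr(Z)$, where $\epsilon$ refers to $\Gamma_A$. Regard $S(A)$ as a Hermitian form on class functions of $Z$. Its value at $\alpha=\sum a_\chi\chi$ is
$$\sum_{x\in Z}\sum_{y\in I(A)}\overline{\alpha(x)}\,\alpha(xy^2)=|Z|^2\sum_\chi\frac{\epsilon(\chi)}{\chi(1)}|a_\chi|^2.$$
Now apply Sylvester's law of inertia.
\end{proof}

Let $\zeta$ be a root of unity whose order is the odd part of $|G|$. Let $\cO$ be the localization of ${\mathbb Z}[\zeta]$ at a prime ideal containing $2$. Its maximal ideal is $2\cO$. Let $X=X(C)$ be the ring of $\cO$-linear combinations of $\Irr(C)$, and set
$$H(\Gamma)=X^\sigma/(1+\sigma)X.$$
This is a commutative algebra over the field $\cO/2\cO$. The $\sigma$-fixed irreducible characters form a basis. So $H(\Gamma)=H^+(\Gamma)\oplus H^-(\Gamma)$, where $H^\pm(\Gamma)$ is spanned by those with indicator $\pm1$ and has dimension $n^\pm(\Gamma)$.

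\begin{Lemma}\label{L:grading}
We have $H^\delta(\Gamma)H^{\delta'}(\Gamma)\subseteq H^{\delta\delta'}(\Gamma)$ for all signs $\delta,\delta'$. Restriction to a graded subgroup $\Gamma_0$ maps $H^\pm(\Gamma)$ into $H^\pm(\Gamma_0)$.
\end{Lemma}

\begin{proof}
We use the antilinear operators of Wigner and Dyson \cite{Dy62}. Say that a representation $\rho$ of $C$ has sign $\delta$ if there is an antilinear bijection $\Theta$ with
$$\Theta\rho(x)\Theta^{-1}=\rho(zxz^{-1})\quad\mbox{for all $x\in C$,}\qquad\Theta^2=\delta\rho(z^2).$$
The choice of $z$ is immaterial, since $\rho(x)\Theta$ serves for $xz$.

Let $\rho$ be irreducible and unitary, with character $\chi=\chi^\sigma$. Schur's lemma gives such a $\Theta$, which is antiunitary, for some $\delta=\pm1$. Then $\chi((xz)^2)=\delta\tr(\rho(x)\Theta\rho(x)\Theta)$. The last trace has average $1$ over $x\in C$, by the orthogonality of matrix coefficients. So $\delta=\epsilon(\chi)$.

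Signs multiply under tensor products and are preserved by restriction. Suppose that $W$ and $W'$ have opposite signs. Then $f\mapsto\Theta'f\Theta^{-1}$ is an antilinear map on $\op{Hom}_C(W,W')$ with square $-1$, so this space has even dimension. Hence a representation of sign $\delta$ contains each irreducible character of indicator $-\delta$ with even multiplicity. This proves both statements.
\end{proof}

For $h\in C$ of odd order, let $e_h$ be the characteristic function of the set of elements of $C$ whose $2'$-part is $C$-conjugate to $h$. Each elementary subgroup of $C$ has the form $Q\times U$, with $Q$ a $2$-group and $|U|$ odd. There $e_h$ restricts to $1_Q\times e_h|_U$, which lies in $X(Q\times U)$ because $|U|$ is a unit of $\cO$. So $e_h\in X$, by Brauer's characterization of characters.

The distinct $e_h$ are orthogonal idempotents with sum $1$, and $\sigma$ permutes them. It fixes $e_h$ exactly when $\Gamma_h\not\leq C$. In that case the image of $e_h$ lies in $H^+(\Gamma)$: if it is $a+a'$ with $a\in H^+(\Gamma)$ and $a'\in H^-(\Gamma)$, then it also equals $(a+a')^2=a^2+a'^2$. A pair of idempotents interchanged by $\sigma$ contributes nothing to $H(\Gamma)$. Hence
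\begin{equation}\label{E:sections}
H^\pm(\Gamma)=\bigoplus_he_hH^\pm(\Gamma),
\end{equation}
where $h$ runs over representatives of the $C$-classes of odd order elements with $\Gamma_h\not\leq C$. Define $\nu^\pm(\Gamma)=\dim e_1H^\pm(\Gamma)$.

\begin{Lemma}\label{L:local}
For $h$ as in \eqref{E:sections}, we have $\dim e_hH^\pm(\Gamma)=\nu^\pm(\Gamma_h)$.
\end{Lemma}

\begin{proof}
Put $Z=C_C(h)$, and let $e_h',e_1'$ be the idempotents of $X(Z)$ belonging to $h$ and $1$. The map $\alpha\mapsto e_h'\cdot\alpha{\downarrow_Z}$ is an isomorphism $e_hX(C)\to e_h'X(Z)$. Its inverse is induction, because an element of $C$ which conjugates one element with $2'$-part $h$ to another must centralize $h$. This map commutes with $\sigma$. By Lemma \ref{L:grading} it induces isomorphisms $e_hH^\pm(\Gamma)\cong e_h'H^\pm(\Gamma_h)$.

Next define $(\tau\alpha)(x)=\alpha(hx)$ for $\alpha\in X(Z)$. As $h$ is central in $Z$, the map $\tau$ multiplies each irreducible character by a power of $\zeta$. It commutes with $\sigma$, since $\Gamma_h\setminus Z$ inverts $h$. So $\tau$ induces an automorphism of each of $H^\pm(\Gamma_h)$. Finally $\tau(e_h'\alpha)=e_1'\tau(\alpha)$, so $\tau$ maps $e_h'H^\pm(\Gamma_h)$ onto $e_1'H^\pm(\Gamma_h)$.
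\end{proof}

For a set $\pi$ of odd primes, put $m_\pi^\pm(\Gamma)=\sum_h\nu^\pm(\Gamma_h)$, where $h$ runs over representatives of the $C$-classes of $\pi'$-elements of odd order.

\begin{Proposition}\label{P:inversion}
With $A$ running over the abelian $\pi$-subgroups of $C$,
$$m_\pi^\pm(\Gamma)=\sum_A\frac{c(A)\,n^\pm(\Gamma_A)}{|C:C_C(A)|}.$$
\end{Proposition}

\begin{proof}
Fix a sign and omit it. By \eqref{E:sections} and Lemma \ref{L:local}, $n(\Gamma)$ is the sum of $\nu(\Gamma_h)$ over the classes of all odd order elements $h$. Write $h=xy$, with $\pi$-part $x$ and $\pi'$-part $y$. Then $\Gamma_h=(\Gamma_x)_y$. So $n(\Gamma)=\sum_xm_\pi(\Gamma_x)$, where $x$ runs over representatives of the classes of $\pi$-elements of $C$.

Set $N(A)=|C_C(A)|\,n(\Gamma_A)$ and $L(A)=|C_C(A)|\,m_\pi(\Gamma_A)$. The last formula, applied to $\Gamma_A$, says that $N(A)=\sum_xL(\langle A,x\rangle)$, where $x$ now runs over all $\pi$-elements of $C_C(A)$. Therefore
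$$\sum_Ac(A)N(A)=\sum_Bw(B)L(B),$$
where $B$ runs over the abelian $\pi$-subgroups of $C$ and
$$w(B)=\sum_{A\leq B}c(A)\,|\{x\in B\mid\langle A,x\rangle=B\}|.$$
It suffices to show that $w(1)=1$ and $w(B)=0$ for $B\ne1$. Equivalently, $\sum_{B'\leq B}w(B')=1$ for every $B$. This sum equals $|B|\sum_{A\leq B}c(A)$. So by M\"obius inversion in the subgroup lattice, we need
$$|B|\,c(B)=\sum_{A\leq B}\mu(A,B)\,|B:A|.$$
Both sides are multiplicative over the Sylow subgroups of $B$, so let $B$ be a $q$-group of rank $r$. By P.~Hall's formula, $\mu(A,B)=(-1)^jq^{j(j-1)/2}$ if $B/A$ is elementary abelian of order $q^j$, and $\mu(A,B)=0$ if $B/A$ is not elementary abelian. The $q$-binomial theorem now shows that the right side is
$$\sum_{j=0}^r\binom rj_{\!q}q^{j(j-1)/2}(-q)^j=\prod_{i=1}^r(1-q^i).\qedhere$$
\end{proof}

\section{The type of principal indecomposable modules for odd $p$}

In this section $\Gamma=G\times{\mathbb Z}/2$ and $C=G$. So $\sigma$ acts on characters as complex conjugation.

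\begin{proof}[Proof of Theorem \ref{T:odd}]
(i) If $g$ is not real, then every term of \eqref{E:nu} is zero, and no real element has $2'$-part $g$. So let $g$ be real. Apply Proposition \ref{P:inversion} to $\Gamma_g$, with $\pi$ the set of all odd primes. Together with Lemmas \ref{L:inertia} and \ref{L:local}, this gives
\begin{equation}\label{E:dimension}
\nu^\pm(g)=\nu^\pm(\Gamma_g)=\dim e_gH^\pm(\Gamma).
\end{equation}
In particular $\nu^\pm(g)$ is a non-negative integer.

Now $e_gH(\Gamma)$ is the Tate cohomology group $\hat H^0(\langle\sigma\rangle,e_gX)$. Also $\hat H^1(\langle\sigma\rangle,e_gX)=0$, as $e_gX$ is a summand of the permutation lattice $X$. For any $\cO\langle\sigma\rangle$-lattice, $\dim\hat H^0-\dim\hat H^1$ is the trace of $\sigma$; this is the usual Herbrand quotient computation. The space ${\mathbb C}\otimes e_gX$ has a basis consisting of the characteristic functions of the classes with $2'$-part $g^G$. As $\sigma$ permutes this basis by inversion, its trace is the number of those classes which are real.

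(ii) Let $e$ be the sum of the distinct $e_h$ with $h$ $p$-regular. As $p$ is odd, $e$ is the characteristic function of the set of $p$-regular elements. By \eqref{E:sections} and \eqref{E:dimension},
$$\dim eH^\pm(\Gamma)=\sum_g\nu^\pm(g)=m^\pm_{\{p\}}(\Gamma),$$
with $g$ as in the statement. So Proposition \ref{P:inversion} and Lemma \ref{L:inertia} give the displayed equality of the theorem. It remains to show that $\dim eH^\pm(\Gamma)$ counts the modules of the stated types.

The principal indecomposable characters lie in $eX$, and they form a basis of the class functions which vanish on $p$-singular elements. The coefficient of $\Phi$ in $\alpha\in eX$ is the inner product of $\alpha$ with the generalized character $x\mapsto\varphi(x_{p'})$, where $\varphi$ corresponds to $\Phi$. This coefficient lies in $\cO$. So the $\Phi$ form an $\cO$-basis of $eX$, which $\sigma$ permutes. Hence the real $\Phi$ give a basis of $eH(\Gamma)$.

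Let $P$ afford a real $\Phi$. Then $P$ has a non-degenerate invariant bilinear form, which is the sum of a symmetric and an alternating form. One of these two is non-degenerate, since $\op{End}_{RG}(P)$ is local. Put $\delta=+1$ or $\delta=-1$ accordingly. If $\chi\in\Irr(G)$ has indicator $-\delta$, then its multiplicity space in $F\otimes P$ inherits a non-degenerate alternating form, and so has even dimension. Thus the image of $\Phi$ lies in $H^\delta(\Gamma)$. This image is non-zero, so $\delta$ is determined by $P$. The quadratic and symplectic modules therefore give bases of $eH^+(\Gamma)$ and $eH^-(\Gamma)$, respectively.
\end{proof}

The weights can also be computed $2$-locally. Let $g$ be real of odd order. Let $E$ be a Sylow $2$-subgroup of $\Gamma_g$, graded by the Sylow $2$-subgroup $D=E\cap G$ of $C_G(g)$. If $g\ne1$, then $\Gamma_g$ can be identified with $C_G^*(g)$. Call $\alpha\in X(D)$ \emph{stable} if it takes equal values on elements of $D$ which are conjugate in $C_G(g)$.

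\begin{Proposition}\label{P:fusion}
Let $Y$ be the image in $H(E)$ of the $\sigma$-fixed stable elements of $X(D)$. Then $Y=Y^+\oplus Y^-$, where $Y^\pm=Y\cap H^\pm(E)$, and $\nu^\pm(g)=\dim Y^\pm$.
\end{Proposition}

\begin{proof}
Put $Z=C_G(g)$. A stable $\alpha$ extends uniquely to a class function of $Z$ supported on $2$-elements. On an elementary subgroup $Q\times U$ as above, this extension is the product of an element of $X(Q)$ and $\rho_U/|U|$, where $\rho_U$ is the regular character. So it lies in $e_1X(Z)$. Hence restriction maps $e_1H(\Gamma_g)$ onto $Y$.

Restriction followed by induction is multiplication by $u=1_D{\uparrow^Z}$. The values of $u$ on $2$-elements are odd integers. So $u$ has an inverse in $e_1X(Z)$ which is a polynomial in $u$. Thus restriction is injective on $e_1H(\Gamma_g)$. Now apply Lemma \ref{L:grading} and \eqref{E:dimension}.
\end{proof}

\section{Examples}

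\begin{Example}
Let $G=\op{SL}(2,5)$. For $g=1$ we have $D\cong Q_8$. The stable lattice is spanned by the trivial character, the sum of the other three linear characters, and the character of degree $2$. So $(\nu^+(1),\nu^-(1))=(2,1)$. For the class of elements of order $3$ and the two classes of order $5$, the group $E$ is cyclic of order $4$, and the weights are $(1,1)$.

Theorem \ref{T:odd} gives $4$ quadratic and $3$ symplectic modules for $p=3$. They correspond to the irreducible Brauer characters of degrees $1,3,3,4$ and $2,2,6$. For $p=5$ it gives $3$ and $2$, corresponding to the degrees $1,3,5$ and $2,4$.
\end{Example}

\begin{Example}
Let $G=S_n$ and $p=2$. Identify $\Omega$ with $\{0,\dots,\lfloor n/2\rfloor\}$ by counting transpositions. Let $P^\mu$ be the principal indecomposable module labelled by a partition $\mu$ into distinct parts. Write $|\mu|_a$ for the alternating sum of $\mu$ and $\ell_o(\mu)$ for its number of odd parts. In view of Lemma \ref{L:vt}, the computations in \cite[\S3]{M18} show that
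$$\Inv(P^\mu)\subseteq\Big\{m\ \Big|\ \frac{n-|\mu|_a}2\leq m\leq\frac{n-\ell_o(\mu)}2\Big\}.$$
It is also shown there, using a bijection between partitions, that these intervals coincide with the sets $\Inv(g)$ of the $2$-regular classes, counted with multiplicity. So Theorem \ref{T:bijection} forces equality above for every $\mu$. This coincidence of intervals was the means of finding the quadratic modules of $2.A_n$ in \cite{M18}.
\end{Example}

Conjecture 21 of \cite{GM} asserts that, for $p=2$, the indicator $\epsilon(\Phi)=\sum_\chi\langle\Phi,\chi\rangle\epsilon(\chi)$ of a self-dual non-quadratic principal indecomposable module is even. This is false.

\begin{Example}\label{E:U33}
Let $G=U_3(3)$ and $p=2$. We use the tables in \cite{Atlas,JLPW}. The real irreducible Brauer characters are $\varphi_1,\varphi_6,\varphi_{14}$, indexed by their degrees. The real ordinary irreducible characters are as follows.
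$$\begin{array}{c|c|l}
\chi(1)&\epsilon(\chi)&\mbox{reduction modulo $2$}\\\hline
1&+1&\varphi_1\\
6&-1&\varphi_6\\
7&+1&\varphi_1+\varphi_6\\
14&+1&\varphi_{14}\\
21&+1&\varphi_1+\varphi_6+\varphi_{14}\\
27&+1&\varphi_1+2\varphi_6+\varphi_{14}
\end{array}$$
The principal indecomposable character $\Phi$ belonging to $\varphi_6$ contains a character of indicator $-1$ exactly once. So its module is not quadratic. However $\epsilon(\Phi)=-1+1+1+2=3$.
\end{Example}

\section{Weakly real classes}\label{S:weak}

Suppose that $G$ has even order. If the classes of odd order elements in $\mathcal S$ are precisely the strongly real ones, then the count of quadratic modules in Corollary \ref{C:set} also holds for $p=2$. Now $\nu^+(g)\geq1$ for each real $g$ of odd order, by Proposition \ref{P:fusion}, since $1_D$ is stable. So our construction allows such a choice of $\mathcal S$ exactly when the following question has a positive answer for $G$.

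\begin{Question}
Is $\nu^-(g)\geq1$ for every weakly real $g\in G$ of odd order?
\end{Question}

We have not been able to decide this in general. A positive answer would also show, by Theorem \ref{T:odd} with $p\nmid|G|$, that $G$ has at least as many irreducible characters of indicator $-1$ as weakly real $2$-regular classes. Murray \cite[Theorem 2]{M19} proved the corresponding inequality for classes of $q$-elements, when $q$ is an odd prime and the Sylow $q$-subgroups are cyclic. We can prove the following.

\begin{Proposition}
Let $g$ be weakly real of odd order, and let $D$ be a Sylow $2$-subgroup of $Z=C_G(g)$. Suppose that $Z$-conjugate elements of $D$ are conjugate in $N_Z(D)$, as happens when $D$ is abelian. Then $\nu^-(g)\geq1$.
\end{Proposition}

\begin{proof}
Choose $E\geq D$ as in Proposition \ref{P:fusion}. Since $g$ is weakly real,
$$\sum_{\lambda\in\Irr(D)}\epsilon(\lambda)\lambda(1)=|\{y\in E\setminus D\mid y^2=1\}|=0.$$
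As $\epsilon(1_D)=1$, some $\lambda$ has $\epsilon(\lambda)=-1$. The sum of the distinct $N_Z(D)$-conjugates of $\lambda$ is stable, by hypothesis. It is $\sigma$-fixed, because $\lambda^\sigma=\lambda$ and $E$ normalizes $N_Z(D)$. It contains $\lambda$ exactly once, so its image in $Y$ does not lie in $H^+(E)$. Hence $Y^-\ne0$, and Proposition \ref{P:fusion} gives the result.
\end{proof}

\end{document}
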